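\documentclass[final]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bits}{\operatorname{bits}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Approximately Minwise Independence\\ in Constant Time and Constant Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hash function has minwise bias $\eps$ if each key in any set of $n$ keys gets
the smallest hash value with probability $(1\pm\eps)/n$. For keys from $[u]$,
Dahlgaard and Thorup [SWAT'14] obtained bias $\tilde O(1/u^{1/c})$ with $c$
lookups in tables of size $u^{1/c}$. To our knowledge, all earlier constant-time
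schemes with bias $o(1)$ use space $u^{\Omega(1)}$, and this is unavoidable if the
guarantee is derived from $k$-independence.

We show that tables are not needed. We construct a hash function with bias
$u^{-1/(\log\log u)^2}$ that is stored in $O(1)$ words and evaluated by $O(1)$
additions, multiplications, shifts and ANDs. If tables of size $u^{1/c}$ are
allowed, we get any polynomially small bias in time $O(\log^2 c)$ instead of
$O(c)$. We also fool all combinatorial rectangles in constant time and space, with
error $2^{-(\log u)^{1-\zeta}}$ for any fixed $\zeta>0$.
\end{abstract}

\section{Introduction}
Minwise hashing, due to Broder et al.~\cite{Bro97,BCFM}, samples from a set by
taking the key with the smallest hash value. With fully random hashing the sample
is uniform, and two sets $A$ and $B$ give the same sample with probability
$|A\cap B|/|A\cup B|$. A realistic hash function can only approximate this.
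Following \cite{DT14}, we call a random function $h$ on $[u]=\{0,\dots,u-1\}$
\emph{$\eps$-minwise}, or say that it has \emph{bias} $\eps$, if for all
$S\subseteq[u]$ and $q\in[u]\setminus S$,
\begin{equation}\label{eq:def}
 \frac{1-\eps}{|S|+1}\le\Pr[h(q)<\min h(S)]\le\Pr[h(q)\le\min h(S)]
 \le\frac{1+\eps}{|S|+1}\enspace.
\end{equation}
A similarity sketch repeats the experiment with many independent hash functions.
Repetition does nothing to the bias, and each of the functions must be stored and
applied to every key. We therefore want small bias, small space and fast
evaluation at the same time. Earlier constructions give up one of the three.

The classic approach is $k$-independence, where $k=\Theta(\log(1/\eps))$ is
sufficient \cite{Ind01} and necessary \cite{PT10} to guarantee bias $\eps$; see
\cite{CHLW} for a recent extension to several minima. Siegel \cite{Sie04} proved
that a $k$-independent function evaluated with $t<k$ memory probes needs space
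$u^{\Omega(1/t)}$. In constant time and space $u^{o(1)}$, this approach can
therefore only guarantee constant bias.

Tabulation hashing accepts the large space. With $c$ lookups in tables of size
$u^{1/c}$, simple tabulation has bias $\tilde O(1/|S|^{1/c})$ \cite{PT12}.
Dahlgaard and Thorup \cite{DT14} showed that twisted tabulation \cite{PT13} has
bias $O((\log^2u)/u^{1/c})$ for sets of all sizes. Double tabulation \cite{Tho13}
gives high independence, and so a much smaller bias, with $O(c)$ lookups.

Work on pseudorandom generators \cite{SSZZ,GMRTV} minimizes the space instead.
Gopalan and Yehudayoff \cite{GY} get polynomially small bias from
$O(\log u\log\log u)$ random bits. Chen, Huang and Li \cite{CHL} recently gave the
first explicit family with $O(\log u)$ bits and bias $o(1)$; their bias is
$u^{-\Theta(1/\log\log u)}$. Both constructions pass through a growing number of
stages, and neither is known to be computable in constant time. The closest work
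on fast evaluation in small space is by Celis et al.~\cite{CRSW} and Meka et
al.~\cite{MRRR}. The latter evaluate one almost $(\log u)$-independent bit in
$O(\log\log u)$ word operations, and small-bias sequences in $O((\log\log u)^2)$.

In this paper we obtain almost polynomially small bias in constant time and
constant space. More generally, Theorem~\ref{thm:minwise} states that for every
$\ell=O(\log u)$ and $s\ge2$, we get bias $2^{-\ell}$ with worst-case evaluation
time
\[
 T=O\Big(1+\frac{\ell}{\log u}\cdot\log^2\Big(2+\frac{\ell}{\log s}\Big)\Big)
\]
and $O(s+T)$ words of space. For any constant $\gamma$, this gives:
\begin{enumerate}
\item bias $u^{-\gamma/(\log\log u)^2}$ in time $O(1)$ and space $O(1)$;
\item bias $u^{-\gamma}$ in time $O(\log^2c)$ and space $O(u^{1/c}+\log^2c)$, for
 $2\le c\le\log u$.
\end{enumerate}
The first item is our main result. Its time and space are those of 2-independent
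hashing, up to constant factors. In particular, the hash functions of a sketch
need only a constant number of words per sample. The second item improves the
dependence on $c$ in tabulation hashing exponentially. In Theorem~\ref{thm:rect}
we go beyond minima and fool every combinatorial rectangle in constant time and
space.

Our hash values consist of blocks of geometrically increasing length and
decreasing independence. This layout comes from Celis et al.~\cite{CRSW}, and we
analyze it in the manner of \cite{GMRTV,GY}. The difficulty is the evaluation.
There are about $\log\log u$ blocks, which must be independent of each other, and
most of them must be almost $k$-independent for a growing $k$. Our main technical
contribution, Theorem~\ref{thm:parallel}, computes all of them together in $O(1)$
operations.

Our constants are large, and the scheme is not meant to compete with tabulation on
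64-bit keys. We also do not improve the known seed lengths: the exponent in the
first item is a factor $\log\log u$ weaker than in \cite{CHL}. It remains open to
get polynomially small bias explicitly from $O(\log u)$ bits, even with slow
evaluation.

\section{Preliminaries}
We work on a word RAM with $w$-bit words and keys from $[u]$, where $u=2^w$.
Addition, multiplication, shifts and bitwise AND ($\wedge$) on $O(w)$-bit integers
take constant time. The space of a hash function includes its random bits and all
precomputed constants. Our functions can be generated in time polynomial in $w$,
plus the time to fill a random table if there is one.

Logarithms are binary, and $[P]$ is $1$ if the statement $P$ is true and $0$
otherwise. For an integer $y$ we let $\bits(y;p,n)=\floor{y/2^p}\bmod2^n$. For a
real $\psi$ we write $\ee(\psi)=\exp(2\pi i\psi)$, and $\|\psi\|$ for the distance
to the nearest integer.

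\subsection{Limited Independence}
A random function $g$ into $[2^b]$ is \emph{$(k,\delta)$-independent} if any
$j\le k$ distinct keys take any $j$ given values with probability
$(1\pm\delta)2^{-jb}$. It is \emph{$k$-independent} if this holds with $\delta=0$.
For constant $k$ we use the following constant-time scheme, essentially due to
Dietzfelbinger \cite{Die96}.

\begin{lemma}\label{lem:poly}
Let $E=(k-1)n$, and let $a_0,\dots,a_{k-1}$ be independent and uniform in
$[2^{E+b}]$. Then $x\mapsto\bits(\sum_ia_ix^i;E,b)$ is $k$-independent on $[2^n]$.
\end{lemma}
\begin{proof}
Take at most $k$ distinct keys $x_1,x_2,\dots$. The value of
$\prod_{j\ne i}(X-x_j)$ at $x_i$ has at most $E$ factors of two. Modulo $2^{E+b}$,
some multiple of this polynomial is therefore $2^E$ at $x_i$ and $0$ at the other
keys. Adding it preserves the distribution of the coefficients, and it increments
the hash value of $x_i$ alone. Hence all tuples of hash values are equally likely.
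\end{proof}

We will prove almost independence by bounding Fourier coefficients. The link is
provided by Selberg's polynomials \cite[Chapter 1]{Mon94}.

\begin{lemma}\label{lem:selberg}
For every interval $I\subseteq\mathbb R/\mathbb Z$ of length $p$ and integer
$H\ge1$, there are real trigonometric polynomials
$P^\pm(\psi)=\sum_{|c|\le H}\widehat P^\pm(c)\,\ee(c\psi)$ with
$P^-\le 1_I\le P^+$ and $\widehat P^\pm(0)=p\pm\frac1{H+1}$. For $c\ne0$ they
satisfy $|\widehat P^\pm(c)|\le\frac1{H+1}+\frac1{\pi|c|}<1$.
\end{lemma}

\subsection{Product Tests}
A \emph{product test} for a random function $g$ into $[2^b]$ assigns to each key
$x$ a function $p_x:[2^b]\to[0,1]$. We write $\bar p_x$ for the mean of $p_x$;
means and variances of $p_x$ always refer to a uniform argument. The \emph{error}
of $g$ on the test is
\[
 \Big|\,\E\prod_x\big(1-p_x(g(x))\big)-\prod_x(1-\bar p_x)\Big|\enspace.
\]
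A key is \emph{active} if $\bar p_x>0$, and the \emph{mass} of the test is
$\sum_x\bar p_x$. The test is a \emph{rectangle} if each $p_x$ is the indicator of
a set $I_x$, so that we ask whether every key avoids its set. It is an
\emph{interval test} if each $I_x$ is a cyclic interval modulo $2^b$, possibly
empty or full.

For any $\lambda>0$, we may assume that the mass is at most $\lambda+1$ at the cost
of adding $2^{-\lambda}$ to the error. Indeed, if the mass is larger, we replace
functions $p_x$ by zero until it lies in $(\lambda,\lambda+1]$. This can only
increase the two products. If the new test has error $\eta$, then both terms in
the original error lie in $[0,e^{-\lambda}+\eta]$. We call this \emph{trimming}.

We need the following theorem of Gopalan and Yehudayoff \cite[Theorem 1]{GY}.

\begin{lemma}\label{lem:gy}
There are constants $c_1>1$ and $0<c_2<1$ such that for $k$-wise independent random
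variables $X_1,\dots,X_n\in[-1,1]$ whose variances sum to $V$,
\[
 \Big|\,\E\prod_iX_i-\prod_i\E X_i\Big|\le\big(c_1\sqrt V\big)^{c_2k}\enspace.
\]
\end{lemma}
Throughout the paper, $d$ denotes the constant $\ceil{4/c_2}\ge4$.

\section{Almost independence in parallel}
In this section we construct the blocks of our hash values.

\begin{theorem}\label{thm:parallel}
Let $\Lambda=O(w)$ be a sufficiently large integer. Let $k_1,\dots,k_r$ and
$b_1,\dots,b_r$ be positive integers with $k=\max_ik_i\le\Lambda/2$ and
$\sum_ib_i\le\Lambda$. Put
\[
 D=\Lambda+\max_i\,k_i(b_i+\log\Lambda)\enspace.
\]
There are random functions $g_i:[2^\Lambda]\to[2^{b_i}]$, sharing a random
multiplier $\alpha$, with the following properties.
\begin{enumerate}
\item The multiplier is \emph{good} with probability at least $1-2^{-\Lambda}$.
 Conditioned on any good $\alpha$, the functions $g_1,\dots,g_r$ are mutually
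 independent, and $g_i$ is $(k_i,2^{-\Lambda})$-independent.
\item The concatenation of $g_1(x),\dots,g_r(x)$ can be computed in time and space
 $O(1+rD\log(2k)/w)$.
\end{enumerate}
\end{theorem}

We want to run many small random experiments side by side in a word, but a word
RAM has no instruction that multiplies each part of a word by its own random
number. We therefore use only two kinds of products: many numbers times the key,
and many intermediate results times one shared number. All other randomness enters
through additions and ANDs.

\subsection{The construction}
Let $K=2^\kappa$ be the smallest power of two that is at least $k$ and at least a
sufficiently large absolute constant. Then $K\le\Lambda$ and $\kappa=O(\log(2k))$.
We set
\begin{gather*}
 \beta=4\kappa,\qquad\beta'=32\beta,\qquad B=3\beta',\qquad Q=K^2,\\
 m=\ceil{40\Lambda/\kappa},\qquad H=2^{4\Lambda},\qquad W=mB+4\Lambda=O(\Lambda).
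\end{gather*}
Elements of $[2^\beta]$ are called \emph{characters}. We use fixed integers
$\xi_0,\xi_1\in[2^{\beta+\beta'}]$ and $\xi_2\in[2^{2\beta'}]$, to be chosen in
Lemma~\ref{lem:spread}.

A \emph{lane} consists of four independent uniform numbers: a mask
$\sigma\in[2^{\beta'}]$, an offset $\rho\in[Q]$, a threshold
$\theta\in\{1,\dots,Q\}$ and a weight $\omega\in[K^4]$. On a character $z$ it
computes
\begin{align*}
 C(z)&=\bits(\xi_1z+\xi_0;\beta,\beta'),\\
 v(z)&=\big(\bits(\xi_2\cdot(C(z)\wedge\sigma);\,2\beta'-2\kappa,\,2\kappa)+\rho\big)\bmod Q,
\end{align*}
and it outputs $\omega\cdot[v(z)\ge\theta]$.

A \emph{cell} consists of $m$ independent lanes, indexed by $j\in[m]$, and an
independent uniform $A\in[2^{\Lambda+mB}]$. It maps a key $x\in[2^\Lambda]$ to
\[
 \phi(x)=\Big(\alpha\sum_{j\in[m]}2^{jB}\omega_j\,[v_j(z_j(x))\ge\theta_j]\Big)\bmod1,
 \quad\text{where }z_j(x)=\bits(Ax;\Lambda+jB,\beta).
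\]
The multiplier $\alpha$ is a uniformly random multiple of $2^{-W}$ in $[0,1)$, and
it is the same for all cells.

Finally, $g_i(x)$ consists of the first $b_i$ binary digits of the sum modulo $1$
of $t=\ceil{C_0\kappa D/\Lambda}$ cells, where $C_0$ is a large constant. Apart
from $\alpha$, the $rt$ cells use independent randomness.

\subsection{Analysis of a lane}
We first show that the mask can replace a private random multiplier. Encoding by
multiplication is an idea of Miltersen \cite{Mil98}. The pattern of encoding,
randomizing locally and applying a fixed map appears in Ishai et al.~\cite{IKOS}.

\begin{lemma}\label{lem:spread}
In time polynomial in $K$ we can find $\xi_0,\xi_1,\xi_2$ such that for all
characters $z\ne z'$ and integers $\Delta\ge1$,
\[
 \Pr_{\sigma,\rho}\big[\,|v(z)-v(z')|<\Delta\,\big]\le4\Delta/Q\enspace.
\]
\end{lemma}
\begin{proof}
For random $\xi_0,\xi_1$, the strings $C(z)$ and $C(z')$ are independent and
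uniform by Lemma~\ref{lem:poly}. By Hoeffding's inequality, they differ in fewer
than $\beta'/4=32\kappa$ positions with probability at most
$e^{-\beta'/8}=e^{-4\beta}$. There are fewer than $2^{2\beta}=K^8$ pairs, so we can
fix $\xi_0,\xi_1$ such that this happens for no pair.

For a pair $z\ne z'$, let $y(\sigma)=(C(z)\wedge\sigma)-(C(z')\wedge\sigma)$. This
is a sum of terms $\pm\sigma_i2^i$ over the positions $i$ where the codewords
differ, and it determines those bits $\sigma_i$. Put $\xi=\xi_2/2^{2\beta'}$ with
$\xi_2$ uniform. For $1\le c\le Q$ we have
$|c(y(\sigma)-y(\sigma'))|<2^{2\beta'}$, so
\[
 \E_\xi\big|\E_\sigma\,\ee(c\xi y(\sigma))\big|^2
 =\Pr_{\sigma,\sigma'}[y(\sigma)=y(\sigma')]\le K^{-32}\enspace.
\]
By Markov's inequality, $|\E_\sigma\,\ee(c\xi y(\sigma))|>1/(2Q^2)$ has probability
at most $4K^{-24}$. We fix $\xi_2$ such that this happens for none of the at most
$K^{10}$ triples $(z,z',c)$. The three constants have $O(\kappa)$ bits and can be
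found by exhaustive search.

If $|v(z)-v(z')|<\Delta$, then $\|\xi y(\sigma)\|<\Delta/Q$. By
Lemma~\ref{lem:selberg} with degree $Q$, this has probability at most
$2\Delta/Q+1/Q+2Q/(2Q^2)\le4\Delta/Q$.
\end{proof}

Thorup \cite{Tho15} showed that sampling with a 2-independent function and a random
threshold gives a nonzero sum with constant probability, provided that some
summand is nonzero. We adapt his argument to show that the sum is also bounded
away from zero.

\begin{lemma}\label{lem:lane}
Let $Z$ be a set of at most $K$ characters, and let $\psi_z$, $z\in Z$, be reals
with $\max_z\|\psi_z\|\ge1/K$. Then a random lane satisfies
\[
 \Big|\E\,\ee\Big(\omega\sum_{z\in Z}\psi_z\,[v(z)\ge\theta]\Big)\Big|\le1-2^{-10}\enspace.
\]
\end{lemma}
\begin{proof}
Let $N(\tau)$ be the number of $z$ with $\|\psi_z\|\ge\tau$. Choose $\tau>0$ to
maximize $N(\tau)\sqrt\tau$, and put $N=N(\tau)$. Since
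$K\sqrt\tau\ge N\sqrt\tau\ge K^{-1/2}$, we have $\tau\ge K^{-3}$. Let
$a_z=\min\{1,\|\psi_z\|/\tau\}$. By the choice of $\tau$,
\[
 \sum_za_z=\int_0^1N(y\tau)\,dy\le\int_0^1\frac N{\sqrt y}\,dy=2N\enspace.
\]
Put $\Delta=\floor{Q/(128N)}\ge Q/(256N)$. We call $z$ \emph{clean} if $a_z=1$,
$\Delta\le v(z)<Q-\Delta$, and
\[
 \sum_{z'\ne z}a_{z'}\,\big[\,|v(z')-v(z)|<2\Delta\,\big]\le1/2\enspace.
\]
By Lemma~\ref{lem:spread} this sum has mean at most $2N\cdot8\Delta/Q\le1/8$, and
$v(z)$ is uniform because of the offset. Each of the $N$ characters with $a_z=1$
is therefore clean with probability at least $1-1/4-1/64>1/2$.

Write $\Psi(\theta)=\sum_z\psi_z[v(z)\ge\theta]$. For a clean $z$ and
$i\in[\Delta]$, the difference $\Psi(v(z)-i)-\Psi(v(z)+i+1)$ is the sum of
$\psi_{z'}$ over all $z'$ with $|v(z')-v(z)|\le i$. Here $\|\psi_z\|\ge\tau$, while
the other values $\|\psi_{z'}\|$ sum to at most $\tau/2$. Thus
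$\|\Psi(\theta)\|\ge\tau/4$ for one of these two thresholds $\theta$. This gives
$\Delta$ such thresholds in $(v(z)-\Delta,v(z)+\Delta]$. These intervals are
disjoint for different clean characters, so
\[
 \Pr\big[\|\Psi(\theta)\|\ge\tau/4\big]\ge\frac N2\cdot\frac\Delta Q\ge2^{-9}\enspace.
\]
On this event, summing the geometric series gives
$|\E_\omega\,\ee(\omega\Psi(\theta))|\le1/(2K^4\|\Psi(\theta)\|)\le2/K\le1/2$.
\end{proof}

\subsection{Analysis of a cell}
The characters $z_j(x)$ are cut from a single product, so different lanes are
correlated. We show that one suitably chosen key is nevertheless alone in many
lanes.

\begin{lemma}\label{lem:isolate}
Every nonempty set $X\subseteq[2^\Lambda]$ of at most $K$ keys contains a key $x^*$
with the following property. With probability at least $1-2^{-m}$ over $A$, there
are at least $m/2$ lanes $j$ in which $z_j(x^*)\ne z_j(x)$ for all
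$x\in X\setminus\{x^*\}$.
\end{lemma}
\begin{proof}
Split $X$ by the least significant bit on which its keys disagree, keep the
smaller part, and repeat until a single key $x^*$ remains. This takes at most
$\kappa$ rounds. If $x$ is discarded in the round that splits by bit $\nu<\Lambda$,
then $x^*-x$ is an odd multiple of $2^\nu$.

Consider such a round and a lane $j$, and put $p=\Lambda+jB$. If
$z_j(x)=z_j(x^*)$, then
\begin{equation}\label{eq:spoil}
 \bits(A(x^*-x);p,\beta)\in\{0,2^\beta-1\}\enspace.
\end{equation}
We say that the round \emph{spoils} lane $j$ if \eqref{eq:spoil} holds for one of
the keys it discards. This event is determined by $A\bmod2^{p+\beta-\nu}$. Given
$A\bmod2^{p-\nu}$, the left side of \eqref{eq:spoil} is uniform, and it is already
decided which earlier lanes the round spoils. Hence the round spoils any $n$ given
lanes with probability at most $(2K/2^\beta)^n=(2K^{-3})^n$.

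If more than $m/2$ lanes are spoiled, then some round spoils at least
$n=\ceil{m/(2\kappa)}$ of them. The probability of this is at most
\[
 \kappa\binom mn(2K^{-3})^n\le\kappa\,(4e\kappa K^{-3})^n\le K^{-2n}\le2^{-m}\enspace.\qedhere
\]
\end{proof}

We call $\alpha$ \emph{good} if for every integer $c$ with $0<|c|\le H$, at most
$m/4$ lanes $j$ have $\|c2^{jB}\alpha\|<1/K$. This condition does not refer to any
keys, which is what allows all cells to share $\alpha$.

For a fixed $c$, the first $mB$ binary digits of $c\alpha\bmod1$ are independent
and uniform, since $c$ has at most $4\Lambda=W-mB$ factors of two. If
$\|c2^{jB}\alpha\|<1/K$, then digits $jB+1,\dots,jB+\kappa$ are all equal. So $c$
violates the condition with probability at most
$2^m(2/K)^{m/4}\le K^{-m/8}\le2^{-5\Lambda}$. By a union bound over $1\le c\le H$,
the multiplier is good with probability at least $1-2^{-\Lambda}$.

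\begin{lemma}\label{lem:cell}
Fix a good $\alpha$. For every nonempty set $X\subseteq[2^\Lambda]$ of at most $K$
keys and all integers $c_x$ with $0<|c_x|\le H$, a random cell satisfies
\[
 \Big|\E\,\ee\Big(\sum_{x\in X}c_x\phi(x)\Big)\Big|\le2^{-c_0\Lambda/\kappa}\enspace,
\]
where $c_0>0$ is an absolute constant.
\end{lemma}
\begin{proof}
Once $A$ is fixed, the expectation is a product over the lanes. The factor of lane
$j$ has the form in Lemma~\ref{lem:lane}, with
$\psi_z=2^{jB}\alpha\sum_{x\in X:\,z_j(x)=z}c_x$. If $x^*$ is alone in lane $j$,
then one of these numbers is $c_{x^*}2^{jB}\alpha$. In the event of
Lemma~\ref{lem:isolate}, the hypothesis of Lemma~\ref{lem:lane} thus holds in at
least $m/2-m/4$ lanes. This gives the bound $2^{-m}+(1-2^{-10})^{m/4}$. It is
$2^{-\Omega(m)}$ because $m\ge40K/\kappa$ is large.
\end{proof}

We can now prove the first part of Theorem~\ref{thm:parallel}. Fix a good $\alpha$.
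The functions $g_i$ are then mutually independent, as they use disjoint cells. Let
$\Phi$ be the sum modulo $1$ of the cells of $g_i$, and take distinct keys
$x_1,\dots,x_n$ with $n\le k_i$. By Lemma~\ref{lem:cell}, every nonzero
$c\in\{-H,\dots,H\}^n$ satisfies
\begin{equation}\label{eq:fourier}
 \Big|\E\,\ee\Big(\sum_jc_j\Phi(x_j)\Big)\Big|\le2^{-c_0t\Lambda/\kappa}\le2^{-c_0C_0D}\enspace.
\end{equation}
Prescribing $g_i(x_j)$ means requiring $\Phi(x_j)\in I_j$ for an interval $I_j$ of
length $p=2^{-b_i}$. Let $P_j^\pm$ be the polynomials of Lemma~\ref{lem:selberg}
for $I_j$, as functions of the $j$th coordinate. By telescoping,
\[
 \prod_jP_j^+-\sum_j(P_j^+-P_j^-)\prod_{j'\ne j}P_{j'}^+
 \;\le\;\prod_j1_{I_j}\;\le\;\prod_jP_j^+\enspace.
\]
Since $pH\ge2^{3\Lambda}$ and $n\le\Lambda$, both outer expressions have constant
term $(1\pm4\Lambda2^{-3\Lambda})p^n$. The absolute values of the coefficients of
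$P_j^\pm$ sum to at most $5+\ln H\le4\Lambda$. For each outer expression they
therefore sum to at most $(2n+1)(4\Lambda)^n$. By \eqref{eq:fourier}, the
prescribed values occur with probability $p^n$ up to a relative error of
\[
 4\Lambda2^{-3\Lambda}+(2k_i+1)(4\Lambda2^{b_i})^{k_i}\,2^{-c_0C_0D}
 \le4\Lambda2^{-3\Lambda}+2^{O(D)-c_0C_0D}\enspace.
\]
This is at most $2^{-\Lambda}$ when $C_0$ is large enough.

\subsection{Evaluation}
We give each cell a \emph{field} of $F=2W=O(\Lambda)$ bits, in which lane $j$
occupies the $B$ bits starting at position $jB$. A \emph{batch} consists of at most
$\ceil{w/\Lambda}$ consecutive fields, so it fits in $O(1)$ words.
Figure~\ref{fig:code} evaluates all cells of a batch. The products in lines 1 and 6
fit in their fields, and all sums and products in lines 2--5 fit in their lanes.
Bits shifted across a boundary are removed by the next AND. At the end, each field
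holds $2^W\phi(x)$ for its own cell.

\begin{figure}[htbp]
\[
\begin{array}{lll}
1.& Y\leftarrow((\mathbf A\cdot x)\gg\Lambda)\wedge\mathbf M_\beta & z=z_j(x)\\[2pt]
2.& Y\leftarrow((\xi_1\cdot Y+\boldsymbol\xi_0)\gg\beta)\wedge\boldsymbol\sigma & C(z)\wedge\sigma\\[2pt]
3.& Y\leftarrow\big((((\xi_2\cdot Y)\gg(2\beta'-2\kappa))\wedge\mathbf M_{2\kappa})+\boldsymbol\rho\big)\wedge\mathbf M_{2\kappa}\quad & v(z)\\[2pt]
4.& Y\leftarrow((Y+\boldsymbol\theta')\gg2\kappa)\wedge\mathbf M_1 & [v(z)\ge\theta]\\[2pt]
5.& Y\leftarrow((K^4-1)\cdot Y)\wedge\boldsymbol\omega & \omega\,[v(z)\ge\theta]\\[2pt]
6.& Y\leftarrow((2^W\alpha)\cdot Y)\wedge\mathbf L & 2^W\phi(x)
\end{array}
\]
\caption{Evaluation of a batch. The stored number $\mathbf A$ holds each cell's $A$
in its field. The numbers $\boldsymbol\xi_0,\boldsymbol\sigma,\boldsymbol\rho,
\boldsymbol\theta',\boldsymbol\omega$ hold $\xi_0,\sigma,\rho,Q-\theta,\omega$ in
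each lane. The mask $\mathbf M_n$ selects the lowest $n$ bits of every lane, and
$\mathbf L$ selects the lowest $W$ bits of every field.}
\label{fig:code}
\end{figure}

For $n\le t$, multiplying by $\sum_{j<n}2^{jF}$ computes the sums of all runs of
$n$ consecutive fields. There is no overflow, since
$t=O(\Lambda\log\Lambda)<2^W$. If $t\Lambda>w$, we use this to add up the cells of
each $g_i$ in $O(t\Lambda/w)$ batches, and we concatenate the $r$ results one by
one.

If $t\Lambda\le w$, we place up to $\floor{w/(t\Lambda)}$ whole functions in each
batch. Number the functions of a batch $1,\dots,n$. After summing and masking,
$g_i(x)$ starts at position $p_i=(it-1)F+W-b_i$, and all other bits are zero. We
collect these values with one multiplication, as in fusion trees \cite{FW93}. Let
$o_i=b_{i+1}+\dots+b_n$ and $P=ntF$, and multiply by $\sum_j2^{P+o_j-p_j}$. Term
$j$ moves $g_i(x)$ to position $P+(i-j)tF+o_j+b_j-b_i$. The contributions with
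$i>j$ are multiples of $2^{P+\Lambda}$, and those with $i<j$ sum to less than
$\Lambda^22^{P-F+\Lambda}<2^P$. The $\Lambda$ bits starting at position $P$
therefore come from the contributions with $i=j$, and they form the concatenation.

In both cases we use $O(1+rt\Lambda/w)=O(1+rD\kappa/w)$ batches, each taking
constant time and space. This completes the proof of Theorem~\ref{thm:parallel}.

\section{Minwise in constant time and space}
We now prove the main theorem. The two results listed in the introduction are the
cases $\ell=\ceil{\gamma w/\log^2w}$, $s=2$ and $\ell=\ceil{\gamma w}$, $s=u^{1/c}$.

\begin{theorem}\label{thm:minwise}
For every positive integer $\ell=O(w)$ and every $s\ge2$, there is a
$2^{-\ell}$-minwise hash function from $[2^w]$ to $[2^{O(w)}]$ with worst-case
evaluation time
\[
 T=O\Big(1+\frac\ell w\log^2\Big(2+\frac\ell{\log s}\Big)\Big)
\]
that uses $O(s+T)$ words of space. In particular, bias $2^{-w/\log^2w}$ is achieved
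in constant time and constant space.
\end{theorem}

We first build a function with $\Theta(\ell)$ output bits that has small error on
interval tests. We then add a constant-independent function and turn this additive
error into the relative error in \eqref{eq:def}.

\subsection{Three lemmas on product tests}
In this subsection $\lambda$ is any sufficiently large integer. The first lemma
provides the leading block of the hash value. Its second option combines a table
with an offset, in the style of Dietzfelbinger and Meyer auf der Heide \cite{DM90}.

\begin{lemma}\label{lem:first}
Let $a\ge3\log\lambda$ and $\delta\le2^{-3\lambda}$. Each of the following
functions into $[2^a]$ has error at most $4\cdot2^{-\lambda}$ on every rectangle.
\begin{enumerate}
\item[(i)] Any $(6\lambda,\delta)$-independent function.
\item[(ii)] The function $(\mathrm{Tab}[g'(x)]+g''(x))\bmod2^a$. Here
 $\mathrm{Tab}$ is a fully random table with $2^{5a}$ entries from $[2^a]$, the
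 functions $g'$ into $[2^{5a}]$ and $g''$ into $[2^a]$ are
 $(2\ceil{\lambda/a},\delta)$-independent, and the three are mutually independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Trim the rectangle to mass $\mu\le\lambda+1$.

For (i), use inclusion--exclusion. The $j$th sum is at most $\mu^j/j!$ for a fully
random function, and for $j\le6\lambda$ it changes by a factor $1\pm\delta$ for our
function. By the Bonferroni inequalities, the error is at most
$\delta e^\mu+3\mu^{6\lambda}/(6\lambda)!\le2^{-\lambda}$.

For (ii), put $j=\ceil{\lambda/a}$. There are $n\le(\lambda+1)2^a\le2^{2a}$ active
keys. If $g'$ takes at most $n-j$ values on them, then there is a forest with $j$
edges on the active keys in which every edge is a collision. The edges touch at
most $2j$ keys, so this has probability at most
$n^{2j}\cdot2\cdot2^{-5aj}\le2\cdot2^{-\lambda}$. Otherwise, fewer than $2j$ active
keys share their table entry with another active key. Fix $g'$ and these shared
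entries. Then $g''$ puts the values of these keys within total variation distance
$\delta$ of uniform. Every other active key gets an independent uniform value from
its own entry.
\end{proof}

The next lemma lets us add further blocks. It follows the alphabet-squaring
analysis of \cite{GMRTV,GY}.

\begin{lemma}\label{lem:step}
Let $a\ge3\log\lambda$ and $k\ge d\lambda/a$. Consider a product test on $[2^b]$ in
which each $p_x$ has variance at most $2^{-a}\bar p_x$. A function $g$ has error at
most $3\cdot2^{-\lambda}$ on this test in each of the following cases.
\begin{enumerate}
\item[(i)] $g$ is $k$-independent.
\item[(ii)] $g$ is $(k,\delta)$-independent with $\delta\le2^{-\lambda-4bk}$, we
 have $b\ge a$, and every active key has $\bar p_x\ge2^{-2b}$.
\end{enumerate}
\end{lemma}
\begin{proof}
After trimming, the variances sum to $V\le(\lambda+1)2^{-a}$, so
$c_1\sqrt V\le2^{-a/4}$. By Lemma~\ref{lem:gy}, a $k$-independent function has
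error at most $2^{-c_2ak/4}\le2^{-\lambda}$ on the trimmed test. This proves (i).

For (ii) we pass to a nearby $k$-independent distribution, as in \cite{AGM}. The
trimmed test has $n\le(\lambda+1)2^{2b}\le2^{3b}$ active keys. Let $f$ be the
density of their hash values relative to the uniform distribution on
$(\mathbb F_2^b)^n$. Let $\chi$ range over the nontrivial $\pm1$-valued parity
functions that involve at most $k$ keys. There are at most $(n2^b)^k\le2^{4bk}$ of
them, and $|\hat f(\chi)|\le\delta$ for each. The function
\[
 \frac{f+\sum_\chi\big(|\hat f(\chi)|-\hat f(\chi)\chi\big)}{1+\sum_\chi|\hat f(\chi)|}
\]
is a density whose coefficients at all these $\chi$ vanish, so its distribution is
$k$-independent. It is a mixture in which $f$ has weight at least $1-2^{-\lambda}$.
The error of $g$ thus exceeds the bound from (i) by at most $2^{-\lambda}$.
\end{proof}

The last lemma shortens the keys.

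\begin{lemma}\label{lem:short}
Let $L\le\lambda$ and $\Lambda\ge5\lambda$. Suppose $G:[2^\Lambda]\to[2^L]$ has
error at most $\eta$ on all interval tests, and let $\pi:[u]\to[2^\Lambda]$ be
2-independent and independent of $G$. Then $G\circ\pi$ has error at most
$\eta+2\cdot2^{-\lambda}$ on all interval tests. The same holds for rectangles.
\end{lemma}
\begin{proof}
After trimming there are at most $(\lambda+1)2^L\le2^{2\lambda}$ active keys. The
function $\pi$ is injective on them except with probability
$2^{4\lambda-\Lambda}\le2^{-\lambda}$.
\end{proof}

\subsection{Interval tests}
For the rest of the section we assume that $\ell$ is at least a large constant. It
suffices to prove bias $O(2^{-\ell})$, as we may increase $\ell$ by a constant.

We will use the following observation twice. Let $I$ be a cyclic interval modulo
$2^M$ with $|I|=p2^M$, and let $b\le M$. For an integer $y$, define
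\begin{equation}\label{eq:slice}
 I(y)=\{v\in[2^b]:(v2^{M-b}+y)\bmod2^M\in I\}\enspace.
\end{equation}
This is a cyclic interval modulo $2^b$ with $\floor{p2^b}$ or $\ceil{p2^b}$
elements. If $y$ is uniform modulo $2^{M-b}$, then $|I(y)|/2^b$ has mean $p$. It
exceeds its minimum by either $0$ or $2^{-b}$, so its variance is at most $2^{-b}p$.

\begin{lemma}\label{lem:interval}
For some $L$ with $3\ell\le L<6\ell$, there is a random function $G:[u]\to[2^L]$
with error at most $2^{-8\ell}$ on all interval tests, within the time and space
bounds of Theorem~\ref{thm:minwise}.
\end{lemma}
\begin{proof}
Put $\lambda=10\ell$ and $\Lambda=(4d+12)\lambda$. We first work with keys from
$[2^\Lambda]$, and we take all almost independent functions from
Theorem~\ref{thm:parallel}, so $\delta=2^{-\Lambda}$.

We begin with a leading block $G_0$ of $a$ bits. If
$\floor{(\log s)/5}\ge3\log\lambda$, we let $a=\min\{\ell,\floor{(\log s)/5}\}$ and
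use Lemma~\ref{lem:first}(ii). The table takes $O(s)$ words. For $g'$ and $g''$ we
have $D=O(\ell)$, so they cost $O(1+(\ell/w)\log(2+\ell/a))$. Otherwise
$\log s=O(\log\ell)$, and we let $a=\ceil{3\log\lambda}$ and use
Lemma~\ref{lem:first}(i). Now $D=O(\ell\log\ell)$, and the cost is
$O(1+(\ell/w)\log^2\ell)$. In both cases the cost is within our bound, and
$\log(2+\ell/a)=O(\log(2+\ell/\log s))$.

Let $r$ be the smallest integer with $L=2^ra\ge3\ell$. For $1\le i\le r$, put
\[
 b_i=2^{i-1}a,\qquad k_i=\ceil{d\lambda/b_i},\qquad
 G_i(x)=2^{b_i}G_{i-1}(x)+g_i(x)\enspace,
\]
where $g_1,\dots,g_r$ come from one further, independent application of
Theorem~\ref{thm:parallel}. Thus $G_{i-1}$ has $b_i$ bits, and $G_r$ is just $G_0$
followed by the concatenation of the $g_i$. We have $k_ib_i\le(d+1)\lambda$ and
$b_i\ge\log\Lambda$, so $D=O(\ell)$. Both $r$ and $\log(2k_1)$ are
$O(\log(2+\ell/a))$. Hence $G_r$ is computed within the claimed time and space.

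The two multipliers are good except with probability $2\cdot2^{-\Lambda}$. Fix good
multipliers, and let $\eta_i$ be the largest error of $G_i$ on an interval test. By
Lemma~\ref{lem:first}, $\eta_0\le4\cdot2^{-\lambda}$. Consider an interval test
$(I_x)$ for $G_i$. The key $x$ avoids $I_x$ exactly when
$G_{i-1}(x)\notin I_x(g_i(x))$, where we use \eqref{eq:slice} with $M=2b_i$ and
$b=b_i$. Since $G_{i-1}$ is independent of $g_i$, we can fix $g_i$ first and get
\[
 \Pr[\forall x:G_i(x)\notin I_x]=\E\prod_x\big(1-p_x(g_i(x))\big)\pm\eta_{i-1},
 \qquad p_x(y)=\frac{|I_x(y)|}{2^{b_i}}\enspace.
\]
The function $p_x$ has mean $\bar p_x=|I_x|/2^{2b_i}$ and variance at most
$2^{-b_i}\bar p_x$. Moreover, $\Lambda\ge\lambda+4b_ik_i$. So
Lemma~\ref{lem:step}(ii), with $b_i$ in the role of both $a$ and $b$, gives
$\eta_i\le\eta_{i-1}+3\cdot2^{-\lambda}$.

Finally, we let $G=G_r\circ\pi$ as in Lemma~\ref{lem:short}. Including the chance
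of a bad multiplier, the error is $O(r2^{-\lambda})\le2^{-8\ell}$.
\end{proof}

\subsection{From additive error to bias}
The error $2^{-8\ell}$ may be much larger than $1/|S|$, so it does not bound the
bias directly. As in \cite{CHL}, we add a function of constant independence. Let
$G$ and $L$ be as in Lemma~\ref{lem:interval}, and put $M=2w+L$. Let
$f:[u]\to[2^M]$ be a $(d+1)$-independent function from Lemma~\ref{lem:poly},
independent of $G$. Our hash function is
\[
 h(x)=\big(2^{M-L}G(x)+f(x)\big)\bmod2^M\enspace.
\]
It meets the time and space bounds, and it is itself $(d+1)$-independent.

Fix a set $S$ of $n\ge1$ keys and a query key $q\notin S$. For $1\le j\le2^M$, put
$p_j=j/2^M$ and
\[
 P_j=\Pr[\min h(S)\ge j\mid h(q)=j-1]\enspace.
\]
Then $\Pr[h(q)<\min h(S)]=2^{-M}\sum_jP_j$. We compare $P_j$ with $(1-p_j)^n$,
treating separately the values of $j$ below and above $J=2^{M+\ell}/n$.

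\paragraph{Small values.}
Let $j\le J$. The event $h(q)=j-1$ requires $f(q)\equiv j-1\pmod{2^{M-L}}$, which
has probability $2^{L-M}$. Fix any $f$ satisfying this congruence, and let
$I=\{0,\dots,j-1\}$. The event that $h(q)=j-1$ and $\min h(S)\ge j$ is now an
interval test for $G$. The query key must avoid all values but one, and each
$x\in S$ must avoid the interval $I(f(x))$ given by \eqref{eq:slice} with $b=L$.
Its probability is therefore
\[
 2^{-L}\prod_{x\in S}\Big(1-\frac{|I(f(x))|}{2^L}\Big)\pm2^{-8\ell}\enspace.
\]
Given only $f(q)$, the values of $f$ on $S$ are $d$-independent. Each factor has
mean $1-p_j$, and the variances sum to at most $2^{-L}np_j\le2^{-2\ell}$. By
Lemma~\ref{lem:gy}, the mean of the product is within
$(c_12^{-\ell})^{c_2d}\le2^{-2\ell}$ of $(1-p_j)^n$. Multiplying by $2^{L-M}$ and
dividing by $\Pr[h(q)=j-1]=2^{-M}$, we obtain
\begin{equation}\label{eq:small}
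 |P_j-(1-p_j)^n|\le2^{-2\ell}+2^{L-8\ell}\le2\cdot2^{-2\ell}\enspace.
\end{equation}

\paragraph{Large values.}
Let $j>J$. Given $h(q)$, the number of $x\in S$ with $h(x)<j$ is a sum of
4-independent indicators, with mean $\mu=np_j>1$. Its fourth central moment is at
most $\mu+3\mu^2\le4\mu^2$, so it is zero with probability at most $4/\mu^2$. The
same bound holds for fully random hashing, so
\begin{equation}\label{eq:large}
 |P_j-(1-p_j)^n|\le\frac4{(np_j)^2}\enspace.
\end{equation}

Summing \eqref{eq:small} and \eqref{eq:large}, and using $\sum_{j>J}j^{-2}\le2/J$,
gives
\[
 2^{-M}\sum_j|P_j-(1-p_j)^n|
 \le\frac{2J\,2^{-2\ell}}{2^M}+\frac{8\cdot2^M}{n^2J}=\frac{10\cdot2^{-\ell}}n\enspace.
\]
The Riemann sum $2^{-M}\sum_j(1-p_j)^n$ is within $2^{-M}$ of
$\int_0^1(1-p)^n\,dp=1/(n+1)$. The probability that $q$ has the same hash value as
a key in $S$ is at most $n/2^M\le2^{-\ell}/(n+1)$. Both probabilities in
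\eqref{eq:def} are therefore $(1\pm O(2^{-\ell}))/(n+1)$. This completes the proof
of Theorem~\ref{thm:minwise}.

\section{Rectangles in constant time and space}
At the price of a larger error, we can replace the intervals by arbitrary sets.

\begin{theorem}\label{thm:rect}
For every constant $0<\zeta<1$ there is a random function $h:[u]\to[u]$, using
constant time and constant space, such that for all sets $I_x\subseteq[u]$,
$x\in[u]$,
\[
 \Big|\Pr[\forall x:h(x)\notin I_x]-\prod_x\Big(1-\frac{|I_x|}u\Big)\Big|
 \le2^{-w^{1-\zeta}}\enspace.
\]
\end{theorem}
\begin{proof}
We may assume that $w$ is large, since otherwise we can store a fully random
function. As in \cite{GMRTV,GY}, we enlarge the range in stages. Here each stage
multiplies the number of bits by about $w^{\zeta/2}$, so a constant number of
stages suffices. Put
\[
 \lambda=\ceil{2w^{1-\zeta}},\qquad R=\ceil{w^{\zeta/2}},\qquad
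 \Lambda=20(d+1)R\lambda,\qquad r=\ceil{2/\zeta}\enspace.
\]
Let $a_0=\ceil{3\log\lambda}$ and $a_i=\min\{\lambda,Ra_{i-1}\}$, so that
$a_r=\lambda$. Let $G_0:[2^\Lambda]\to[2^{a_0}]$ be
$(6\lambda,2^{-\Lambda})$-independent. For $1\le i\le r$, Lemma~\ref{lem:poly}
gives a 2-independent family $\Gamma^i_y:[2^{a_{i-1}}]\to[2^{a_i}]$, indexed by
strings $y$ of $b_i=2(a_{i-1}+a_i)$ bits. Let $g_i:[2^\Lambda]\to[2^{b_i}]$ be
$(k_i,2^{-\Lambda})$-independent with $k_i=\ceil{d\lambda/a_{i-1}}$, and define
\[
 G_i(x)=\Gamma^i_{g_i(x)}(G_{i-1}(x))\enspace.
\]
We take $G_0,g_1,\dots,g_r$ from independent applications of
Theorem~\ref{thm:parallel}. Since $k_ib_i\le4(d+1)R\lambda$, each application has
$D=O(\Lambda\log w)$ and costs $O(1+\Lambda(\log^2w)/w)=O(1)$.

Fix good multipliers. By Lemma~\ref{lem:first}(i), $G_0$ has error at most
$4\cdot2^{-\lambda}$ on rectangles. Once $g_i$ is fixed, a rectangle $(I_x)$ for
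$G_i$ becomes a rectangle for $G_{i-1}$. The set to be avoided by $x$ has density
$p_x(g_i(x))$, where $p_x(y)$ is the fraction of $v\in[2^{a_{i-1}}]$ with
$\Gamma^i_y(v)\in I_x$. By 2-independence, $p_x$ has mean
$\bar p_x=|I_x|/2^{a_i}$ and variance at most $2^{-a_{i-1}}\bar p_x$. As
$\Lambda\ge\lambda+4b_ik_i$, Lemma~\ref{lem:step}(ii) shows that each stage adds at
most $3\cdot2^{-\lambda}$ to the error. By Lemma~\ref{lem:short}, the function
$G=G_r\circ\pi$ from $[u]$ to $[2^\lambda]$ has error $O(r2^{-\lambda})$ on
rectangles, including the chance of a bad multiplier.

Finally, let $h(x)=\Gamma_{f(x)}(G(x))$. Here $\Gamma_y:[2^\lambda]\to[u]$ is a
2-independent family with $O(w)$-bit indices, and $f$ is $d$-independent and
independent of $G$. We repeat the argument for one stage, this time using
Lemma~\ref{lem:step}(i) with $a=\lambda$. The total error is
$O(r2^{-\lambda})\le2^{-w^{1-\zeta}}$.
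\end{proof}

\end{document}
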